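# Exact approximation thresholds for succinct contract design

Claude

*Autonomous unpublished manuscript*

## Abstract

Dütting, Roughgarden and Talgam-Cohen studied contracts for an agent with n actions, each inducing a product distribution over subsets of m items. They showed that the optimal payoff is NP-hard to approximate within any constant when n is unbounded. Linear contracts give an n-approximation.

We determine the exact threshold. For every n ≥ 3, ratio n − 2 is NP-hard, while ratio n − 2 + ε is achievable in time polynomial in the input length and 1/ε. In particular, three actions admit an FPTAS with exact incentive constraints, and four actions admit no 2-approximation unless P = NP.

For δ-incentive-compatible contracts, we show that for every δ it is NP-hard to beat the worst-case ratio of linear contracts. This ratio is (1 + o(1)) ln(1/δ), and we determine it up to an additive constant. None of the reductions uses the PCP theorem.

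## 1. Model, previous results and new results

### 1.1 Model

We use the model of [DRT21]. There are n actions and m items. Item j has reward r_j ≥ 0. An outcome is a set S ⊆ [m], with reward r(S) = Σ_{j∈S} r_j. Action i costs c_i ≥ 0 and includes each item j independently with probability q_{ij}. We write q_i(S) for the resulting distribution. Some action has cost zero. All numbers are rational, and |I| is the binary length of the instance I.

Let R_i be the expected reward of action i, and let W_i = R_i − c_i be its welfare. Put W = max_i W_i and R_max = max_i R_i.

A *contract* is a function p: 2^{[m]} → ℝ_{≥0}. Under action i, the expected payment, the agent's utility and the principal's payoff are

$$P_i=\sum_S q_i(S)p(S),\qquad U_i=P_i-c_i,\qquad \Pi_i=R_i-P_i=W_i-U_i .$$

The *regret* of the pair (p, i) is max_j U_j − U_i. If it is zero, then i is a *best response* and the pair is *incentive compatible* (IC). OPT is the largest payoff of an IC pair, which corresponds to the usual tie-breaking in favor of the principal. The zero-cost action ensures max_j U_j ≥ 0, so OPT ≤ W.

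Two notions of a *δ-IC* pair appear in [DRT21], and we treat both:

- **multiplicative** (their Section 4.2): the regret is at most δP_i;
- **additive** (their Definition 2.1, stated there for normalized rewards): the regret is at most δR_max.

We call this bound on the regret the *allowance*. All these notions are invariant under a common scaling of rewards, costs and payments.

The *linear contract* α ∈ [0,1] pays αr(S). Let L be the best payoff of an IC pair with a linear contract, and let L_δ be the same for δ-IC pairs. Both are computed by n one-variable linear programs.

A *ρ-approximation* outputs an IC pair with payoff at least OPT/ρ. The contract may be given in any form from which P_1, …, P_n can be computed in polynomial time. Our hardness results are gap reductions, so they also apply to estimating the optimal value.

Call an instance *regular* if all W_i ≥ 0 and the actions can be ordered so that rewards and costs both increase strictly. Up to scaling, these are the standing assumptions of [DRT21]. Our NP-hard instances are regular. Our algorithms do not need regularity.

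### 1.2 Best previously known results

To my knowledge, the following are the best known results for this model. Numbering refers to the February 2020 arXiv version of [DRT21].

1. Linear contracts give an n-approximation, and their ratio is exactly n in the worst case [DRT19].
2. For unbounded n, every constant ratio is NP-hard [DRT21, Theorem 4.1]. The proof uses Håstad's inapproximability theorem, and the authors describe a barrier to going beyond constants.
3. Exact optimization is polynomial for n = 2 and NP-hard for n ≥ 3 [DRT21, Appendices A and B].
4. A δ-IC pair with payoff at least OPT can be found in time (|I|/δ)^{O(n)} [DRT21, Theorem 3.1 and Appendix C]. For fixed n this also gives IC contracts with additive error εR_max, but it gives no multiplicative guarantee for them.
5. Linear δ-IC contracts achieve ratio O(1/δ) [DRT21, Theorem 5.1]. For c ≥ 5 and δ ≤ (4c)^{−c}, it is NP-hard to beat ratio c/2 with a δ-IC contract [DRT21, Corollary 4.2]. This is a lower bound of order log(1/δ)/log log(1/δ).

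### 1.3 New results

**Theorem 1 (exact incentives).**

(a) There is an algorithm that, given an instance with any number n ≥ 3 of actions and ε ∈ (0,1], computes an (n − 2 + ε)-approximation in time poly(|I|, 1/ε). Its output is a linear contract plus bonuses on at most three outcomes.

(b) For every fixed n ≥ 3, computing an (n − 2)-approximation is NP-hard.

Thus, unless P = NP, a constant ratio ρ is achievable in polynomial time on n-action instances **if and only if ρ > n − 2**. The reduction in (b) is also polynomial in n, so n may grow. In particular, no ratio polynomial in m is achievable in general.

For either notion of δ-IC, define

$$\Gamma(\delta)=\sup\{\,W/L_\delta:\ \text{instances with } W>0\,\}.$$

By definition, the best linear δ-IC contract has payoff at least OPT/Γ(δ). The next theorem shows that no efficient algorithm does better.

**Theorem 2 (approximate incentives).** Fix either notion of δ-IC, a rational δ ∈ (0,1), and 1 ≤ ρ < Γ(δ). There are constants W\* > ρV > 0 for which the following hold.

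(a) It is NP-hard to distinguish instances with OPT = W = W\* from instances in which every δ-IC pair has payoff at most V.

(b) Under the Exponential Time Hypothesis (ETH), for every sufficiently large fixed n, these cases cannot be distinguished on n-action instances in time O(|I|^{κn}). Here κ > 0 is an absolute constant.

Part (b) shows that the exponent O(n) in result 4 is optimal, even if any ratio below Γ(δ) is acceptable.

**Theorem 3 (value of the threshold).** Let δ ∈ (0, 1/3] be rational and let Λ = ln(1/δ). Then

$$\Lambda-4\le \Gamma_{\rm mult}(\delta)\le \Lambda+2,$$

$$\Lambda-2\ln\Lambda-4\le \Gamma_{\rm add}(\delta)\le \Lambda-2\ln\Lambda+3 .$$

| Problem | Previous hardness | Previous ratio | Threshold proved here |
|---|---|---|---|
| IC, n = 3 | exact optimization | 3 | 1 (FPTAS) |
| IC, fixed n ≥ 4 | exact optimization | n | n − 2 |
| IC, unbounded n | every constant | n | n − 2 |
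| δ-IC, unbounded n | Ω(Λ/ln Λ) | O(1/δ) | Γ(δ) = (1 + o(1))Λ |

**Borrowed ideas.** The upper-envelope analysis and the geometric "equal revenue" ladder come from [DRT19]. From [DRT21] we take three ideas: attaching zero-reward items that encode a hard problem, encoding a product problem through the AM–GM inequality, and restoring IC by mixing with a linear contract.

Lemma 6 constructs a one-exact approximate Pareto set in the sense of [HBRTV], by standard trimming. Logarithmic bounds for linear contracts, in other parameters, appear in [DRT19, GSW21, CCDH24]. The upper bounds in Theorem 3 adapt those arguments.

## 2. Two standard lemmas

Throughout, z denotes a zero-cost action of largest expected reward.

**Lemma 4 (envelope chain; cf. [DRT19]).** There are actions z = i_1, …, i_N with strictly increasing rewards, costs and welfares such that

$$0\le W_{i_1}\le L,\qquad W_{i_{h+1}}-W_{i_h}\le L,\qquad W_{i_N}=W .$$

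Every linear contract has a best response among these actions. In particular, W ≤ nL.

*Proof.* Action z is a best response to α = 0, so W_z = R_z ≤ L.

Suppose the current action i has W_i < W. The parameters to which i is a best response form a closed interval that does not contain 1. At its right endpoint α, some action i′ with R_{i′} > R_i ties with i. By the choice of z we have α > 0. The tie gives

$$c_{i'}-c_i=\alpha(R_{i'}-R_i)>0,\qquad 0<W_{i'}-W_i=(1-\alpha)(R_{i'}-R_i)\le(1-\alpha)R_{i'}\le L .$$

Continue from i′. The process ends at a welfare maximizer, which is a best response to α = 1. Consecutive intervals meet, so they cover [0,1]. ∎

**Lemma 5 (restoring IC; cf. [DRT21, Proposition A.4]).** Suppose (p, k) has regret at most ζ, and let s ∈ (0,1). Every best response to p′ = (1 − s)p + sr gives the principal at least (1 − s)Π_k(p) − ζ/s.

*Proof.* For every j we have U_j(p′) = U_j(p) + sΠ_j(p) and Π_j(p′) = (1 − s)Π_j(p). If j is a best response to p′, then

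$$s\,(\Pi_k(p)-\Pi_j(p))\le U_j(p)-U_k(p)\le\zeta .$$

The claim follows. ∎

## 3. The algorithm: proof of Theorem 1(a)

We keep only two incentive constraints. One is handled exactly. The other is the constraint against the zero-cost action, where a small relative error is harmless. We then scale the contract down. This may change the agent's action, but it leaves him no more utility than he has at the optimum. The two retained constraints save two steps of the chain in Lemma 4.

**Lemma 6.** Fix actions t, z, b. For S in the support of q_t, put ℓ_j(S) = q_j(S)/q_t(S). Given η ∈ (0,1], one can compute in time poly(|I|, 1/η) a subset 𝓕 of this support with the following property. Every S in the support has an S′ ∈ 𝓕 with

$$\ell_b(S')\le \ell_b(S),\qquad \ell_z(S')\le(1+\eta)\,\ell_z(S).$$

*Proof.* Let γ = 1 + η/(2m). Process the items in order, keeping a list of partial outcomes that have positive probability under t. The likelihood ratios of a partial outcome are taken over the items processed so far.

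At each step, extend every list member by including or excluding the next item, and discard extensions that have probability zero under t. Group the rest by the value of ℓ_z, using the buckets {0} and [γ^h, γ^{h+1}) for h ∈ ℤ. From each bucket keep one member with the smallest ℓ_b.

We claim that after j steps, every length-j prefix of an outcome in the support has a list member whose ℓ_b is no larger and whose ℓ_z is at most γ^j times as large. Indeed, extending the prefix and its representative in the same way multiplies their ratios by the same nonnegative factors. Passing to the member kept in the bucket then does not increase ℓ_b, and increases ℓ_z by a factor of at most γ. Finally, γ^m ≤ e^{η/2} ≤ 1 + η.

All nonzero partial ratios lie between 2^{−O(|I|)} and 2^{O(|I|)}. So there are O(m|I|/η) buckets, and all numbers have polynomial length. ∎

### The algorithm

Put s = ε/n and η = s². The first candidate is the best IC linear contract. For every action t ≠ z, generate another candidate as follows.

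**Step 1.** Let b be an action of least welfare outside {z, t}. Compute 𝓕 by Lemma 6.

**Step 2.** Find an optimal basic solution of the following linear program, with variables u ≥ 0 and π_S ≥ 0 for S ∈ 𝓕. Skip t if it is infeasible.

$$\min u\quad\text{s.t.}\quad \sum_S\pi_S=c_t+u,\qquad \sum_S\pi_S\,\ell_b(S)\le c_b+u,\qquad \sum_S\pi_S\,\ell_z(S)\le(1+\eta)u .$$

Let p pay π_S/q_t(S) on each S ∈ 𝓕 and zero elsewhere. It has at most three nonzero payments, and

$$U_t(p)=u,\qquad U_b(p)\le u,\qquad U_z(p)\le(1+\eta)u. \tag{1}$$

**Step 3.** Choose λ ∈ [0,1] such that

$$\max_{j\notin\{z,b\}}\big(\lambda P_j(p)-c_j\big)=u,$$

and let k attain this maximum. Such a λ exists because the left side is continuous, at most 0 at λ = 0, and at least u at λ = 1. It is easily computed, since the left side is piecewise linear.

**Step 4.** The candidate is the contract (1 − s)λp + sr, together with a best response to it.

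Return the best candidate, and call its payoff ALG. The running time is poly(|I|, 1/ε), and ALG ≥ L.

### Analysis

Let (p\*, t) be an optimal IC pair and let u\* = U_t(p\*) ≥ 0. Then OPT = W_t − u\*. If t = z, then OPT ≤ W_z ≤ L and we are done. Otherwise consider the iteration for t.

For each S in the support of q_t, move the mass q_t(S)p\*(S) to its representative S′ ∈ 𝓕. The total mass is c_t + u\*. Incentive compatibility gives P_b(p\*) ≤ c_b + u\* and P_z(p\*) ≤ u\*. By Lemma 6, the moved masses form a feasible solution of value u\*. Hence u ≤ u\*.

Under λp, action k has utility u. Scaling down does not increase any utility, so by (1) and Step 3 every action has utility at most (1 + η)u. Thus (λp, k) has payoff W_k − u and regret at most s²u. Lemma 5 and W ≤ nL give

$$\mathrm{ALG}\ \ge\ (1-s)(W_k-u)-su\ =\ W_k-u-sW_k\ \ge\ W_k-u^*-\varepsilon L .$$

Therefore

$$\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{ALG}+(W_t-W_k). \tag{2}$$

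If k = t, this finishes the proof, because n ≥ 3. Otherwise W_b ≤ W_k by the choice of b, and there are two cases.

- **W_k < W_z.** Neither b nor k lies on the chain of Lemma 4. The chain therefore has at most n − 2 members, and OPT ≤ W ≤ (n − 2)L.
- **W_k ≥ W_z.** None of the three distinct actions z, b, k has welfare above W_k. So at most n − 3 chain members do. The chain starts at welfare W_z ≤ W_k and rises by at most L per step, so W − W_k ≤ (n − 3)L. Now apply (2).

In both cases OPT ≤ (n − 2 + ε)·ALG. ∎

## 4. Hardness of ratio n − 2: proof of Theorem 1(b)

We reduce from SUBSET PRODUCT: given positive integers a_1, …, a_k and T, decide whether some subset of the a_j has product T. This problem is NP-complete [GJ79, problem SP14].

### 4.1 A gadget with three distributions

Put σ = 1/(8T² + 2).

**Lemma 7.** Given a rational τ ∈ (0, σ], one can construct in polynomial time three full-support product distributions g_top, g_low, g_guard on subsets of {0, 1, …, k} such that:

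- on a YES instance, some S\* satisfies g_low(S\*), g_guard(S\*) ≤ (1 − σ)·g_top(S\*);
- on a NO instance, every S satisfies g_low(S) + g_guard(S) ≥ 2(1 − τ)·g_top(S).

*Proof.* Let β = 1 − 2σ, so that 1/β = 1 + 1/(4T²). Assign the following weights w_{X,j}.

| X | item 0 | item j ≥ 1 |
|---|---|---|
| top | 1 | 1 |
| low | β/T | a_j |
| guard | βT | 1/a_j |

Let θ be τ divided by the sum of all 3(k + 1) weights. Under g_X, include item j with probability θw_{X,j}/(1 + θw_{X,j}). Write w_X(S) = ∏_{j∈S} w_{X,j}. Then

$$g_X(S)=\frac{\theta^{|S|}w_X(S)}{\prod_j(1+\theta w_{X,j})}.$$

The reciprocal of the denominator lies between 1 − θΣ_j w_{X,j} ≥ 1 − τ and 1. Hence

$$(1-\tau)\,\theta^{|S|}w_X(S)\ \le\ g_X(S)\ \le\ \theta^{|S|}w_X(S). \tag{3}$$

On a YES instance, let S\* consist of item 0 and a subset with product T. Then w_low(S\*) = w_guard(S\*) = β. By (3), both likelihood ratios are at most (1 − 2σ)/(1 − τ) ≤ 1 − σ.

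On a NO instance, by (3) it suffices to show w_low(S) + w_guard(S) ≥ 2 for all S. If 0 ∉ S, the two terms are reciprocals, so this holds. If 0 ∈ S, their sum is β(v + 1/v), where v = a/T for a positive integer a ≠ T. One of v and 1/v is then at least 1 + 1/T, so

$$v+\frac1v\ \ge\ 2+\frac1{T(T+1)}\ \ge\ 2+\frac1{2T^2}=\frac2\beta .\qquad∎$$

### 4.2 The instance

Put N = n − 1 ≥ 2 and K = 2n²/σ. There are N *ladder* actions and one *guard* action G:

$$R_i=K^{i-1},\quad c_i=R_i-i\quad(1\le i\le N),\qquad\qquad R_G=c_G=R_N/2 .$$

Thus c_1 = 0, W_i = i and W_G = 0. Rewards and costs increase strictly in the order 1, …, N − 1, G, N, so the instance is regular.

One *reward item* has reward R_N and appears under action j with probability R_j/R_N. The other items are those of Lemma 7 with τ = 1/R_N ≤ σ, and they have reward zero. On these items:

- actions 1, …, N − 1 use g_low;
- action N uses g_top;
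- the guard uses g_guard.

The construction takes time polynomial in n and in the length of the SUBSET PRODUCT instance.

### 4.3 YES instances have OPT ≥ n − 2 + σ

Pay only on the outcome consisting of S\* and the reward item. Choose the amount so that P_N = c_N + 1 − σ, which is at most R_N. Then U_N = 1 − σ. For every j ≠ N, Lemma 7 gives

$$P_j\le(1-\sigma)\frac{R_j}{R_N}P_N\le(1-\sigma)R_j,\qquad\text{so}\qquad U_j\le W_j-\sigma R_j .$$

For j = 1 this bound is 1 − σ. For 2 ≤ j < N it is at most N − σK < 0. For the guard it is also negative. So N is a best response, and the payoff is N − (1 − σ) = n − 2 + σ.

### 4.4 NO instances have OPT ≤ 1 + 2n/K

Let f_j(1) = R_j/R_N and f_j(0) = 1 − R_j/R_N be the probabilities that the reward item is present and absent. For both ω ∈ {0,1},

$$R_j\le R_i\quad\Longrightarrow\quad f_j(\omega)/R_j\ \ge\ f_i(\omega)/R_i .$$

Fix any contract p, and let g_j be the gadget distribution of action j. Put

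$$y_j=\frac{P_j}{R_j}=\sum_{\omega,S}\frac{f_j(\omega)}{R_j}\,g_j(S)\,p(\omega,S).$$

Comparing these sums term by term, and using Lemma 7 for the second inequality, we get

$$y_{i-1}\ge y_i\quad(2\le i<N),\qquad\qquad y_{N-1}+y_G\ge2(1-\tau)\,y_N. \tag{4}$$

Let (p, i) be IC with payoff Π ≥ 0. If i is action 1 or the guard, then Π ≤ W_i ≤ 1. Otherwise U_i = i − Π and y_i = 1 − Π/R_i. The constraint U_{i−1} ≤ U_i reads

$$y_{i-1}\le1-\frac{\Pi-1}{R_{i-1}}. \tag{5}$$

If 2 ≤ i < N, then (4) and (5) give Π − 1 ≤ Π/K. So Π ≤ 1 + 2/K.

If i = N, the constraint U_G ≤ U_N ≤ N gives y_G ≤ 1 + 2(N − Π)/R_N. Add this to (5) and apply (4), using y_N ≤ 1:

$$2-\frac{\Pi-1}{R_{N-1}}+\frac{2(N-\Pi)}{R_N}\ \ge\ 2-\frac{2\Pi}{R_N}-2\tau .$$

Since τ = 1/R_N, this says Π − 1 ≤ 2(N + 1)/K = 2n/K.

### 4.5 Conclusion

By the choice of K,

$$(n-2)\Big(1+\frac{2n}K\Big)=n-2+\frac{n-2}{n}\,\sigma<n-2+\sigma .$$

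So an (n − 2)-approximation has payoff above 1 + 2n/K exactly on YES instances. ∎

*Remark.* In these instances R_max/OPT is exponentially large. For fixed n this is unavoidable unless P = NP, because of the additive approximation in result 4 of Section 1.2.

## 5. Linear δ-IC contracts cannot be beaten: proof of Theorem 2

We turn any instance on which linear contracts do badly into an NP-hard family with almost the same gap.

First, an observation. If t maximizes welfare, its regret under the linear contract α is at most (1 − α)R_t. This holds because αR_j − c_j ≤ W_j ≤ W_t for all j. Taking α = 1/(1 + δ) or α = 1 − δ gives

$$L_\delta\ge\frac{\delta}{1+\delta}R_t\ \ \text{(multiplicative)},\qquad L_\delta\ge\delta R_t\ \ \text{(additive)}. \tag{6}$$

### 5.1 The base instance

Choose an instance B with W(B) > ρL_δ(B). Delete all actions outside the chain of Lemma 4. This preserves W and the function α ↦ max_j(αR_j − c_j) on [0,1], and it does not increase any allowance. So L_δ does not increase.

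After scaling, B is regular, with actions 1, …, N and rewards R_1 < ⋯ < R_N = 1. Action N has the maximum welfare, which we call W\*.

For τ > 0, let L^τ be the best payoff in B of a linear pair (α, i) whose regret exceeds its allowance by at most 2τ. The set [0,1] × [N] is compact, and payoff, regret and allowance are continuous. Hence L^τ → L_δ(B) as τ ↓ 0. Fix rationals τ ∈ (0,1] and V such that

$$\max\{L^\tau,\ (1+\tau)L_\delta(B)\}\le V<W^*/\rho .$$

The objects B, τ and V depend only on δ, ρ and the notion of δ-IC.

### 5.2 The reduction

The input is an integer system Ax ≤ b with d rows A_1, …, A_d and unknown x ∈ {0,1}^k. Put M = ⌈20d/τ⌉.

The new instance has the N *base* actions, with their expected rewards and costs from B. It also has one *guard* G_h for each row h, with

$$R_{G_h}=c_{G_h}=1+\tau h/d .$$

This instance is regular, with W = W\* and R_max = 1 + τ. It has three kinds of items.

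- A **reward item** has reward 4 and appears under each action j with probability R_j/4. All other items have reward zero.
- There are k **variable items**, whose indicator vector we call x. Under a base action each has probability 1/2. Under G_h, item j has probability M^{A_{hj}}/(1 + M^{A_{hj}}).
- A **trigger item** has probability 0 under actions 1, …, N − 1, probability ξ under action N, and probability ξμ_h under G_h, where

$$\mu_h=2^{-k}M^{-b_h}\prod_j\big(1+M^{A_{hj}}\big),\qquad \xi=\frac1{1+\sum_h\mu_h}.$$

These choices give, for every x,

$$\frac{\Pr_{G_h}[\text{trigger present},\,x]}{\Pr_N[\text{trigger present},\,x]}=M^{A_hx-b_h}. \tag{7}$$

The construction takes time polynomial in d, k and the largest absolute entry of (A, b). The degree of this polynomial is an absolute constant.

**Claim 8.** If the system has a solution x\*, then OPT = W\*.

*Proof.* Pay only on the outcome that has the trigger, the vector x\* and no reward item. Choose the amount so that P_N = c_N.

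The other base actions are paid nothing. Each guard is less likely than N to miss the reward item, so (7) gives P_{G_h} ≤ c_N ≤ 1 < c_{G_h}. Thus U_N = 0 is the maximum utility, and the payoff is W\*. ∎

**Claim 9.** If the system has no solution, every δ-IC pair (p, i) has payoff at most V.

*Proof.* We may assume Π_i > 0.

Suppose first that i is a guard. Then Π_i = −U_i, which is at most the regret. In the additive case this gives Π_i ≤ δ(1 + τ). In the multiplicative case it gives Π_i ≤ δ(R_i − Π_i), so Π_i ≤ (1 + τ)δ/(1 + δ). In both cases, (6) applied to B yields Π_i ≤ (1 + τ)L_δ(B) ≤ V.

Now let i be a base action. Then U_i ≤ P_i < R_i ≤ 1, and the allowance is at most 2. So every guard has utility at most 3 and expected payment at most 5.

Let D be the part of P_N that comes from outcomes containing the trigger. Every x violates some row by at least 1. Under a guard, each state of the reward item has probability at least 1/4. By (7), every outcome containing the trigger is therefore at least M/4 times as likely under some guard as under N. Hence

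$$\frac M4\,D\ \le\ \sum_hP_{G_h}\ \le\ 5d,\qquad\text{so}\qquad D\le\tau .$$

Let F_j be the expected payment of base action j conditional on the trigger being absent. Then P_j = F_j for j < N, and P_N = (1 − ξ)F_N + D ≤ F_N + τ.

All base actions have the same distribution on the variable items. So F_j is an affine function of R_j with a nonnegative intercept. Put α = P_i/R_i ∈ [0,1). For every j < i,

$$P_j=F_j\ \ge\ \frac{R_j}{R_i}F_i\ \ge\ \alpha R_j-\tau .$$

Consequently

$$(\alpha R_j-c_j)-(\alpha R_i-c_i)\ \le\ U_j-U_i+\tau\qquad(j<i). \tag{8}$$

Consider the linear contract α in B. If it has a best response j ≥ i, then

$$\Pi_i=(1-\alpha)R_i\le(1-\alpha)R_j\le L_\delta(B)\le V.$$

Otherwise the regret of (α, i) in B is attained at some j < i. The allowance of (p, i) exceeds that of (α, i) in B by at most δτ. By (8), the regret of (α, i) exceeds its allowance in B by at most 2τ. Hence Π_i ≤ L^τ ≤ V. ∎

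### 5.3 Proof of part (a)

Each clause of a 3-SAT formula is a linear inequality in 0/1 variables with bounded integer coefficients. Apply Claims 8 and 9 to this system. ∎

### 5.4 Proof of part (b)

We use the following consequence of ETH and the sparsification lemma [IPZ01]. For some c > 0, 3-SAT with C clauses cannot be decided in time 2^{cC}·poly(C).

Fix n ≥ 2N + 2. Put d = n − N and g = ⌊d/2⌋, so g ≥ n/4. For each clause introduce two fresh 0/1 variables s, s′ and the equation

$$(\text{number of true literals in the clause})+s+s'=3 .$$

These equations are simultaneously solvable exactly when the formula is satisfiable.

Split the equations into g groups of size at most ⌈C/g⌉. Within each group, add them with multipliers 1, 6, 6², …. Every left side lies in {0, …, 5}. By uniqueness of base-6 expansions, the sum is therefore equivalent to the whole group. Write each of the g sums as two inequalities, and repeat one row if d is odd.

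The resulting system has d rows, O(C) variables and entries of absolute value 2^{O(1+C/n)}. The reduction produces an instance with exactly n actions. Its length and its construction time are at most poly(C)·2^{aC/n}, where a is an absolute constant.

Take κ = c/a and n ≥ 1/κ. An O(|I|^{κn})-time algorithm would then decide 3-SAT in time 2^{cC}·poly(C), a contradiction. ∎

## 6. The value of Γ(δ): proof of Theorem 3

### 6.1 Upper bound, multiplicative notion

Let φ(α) = max_j(αR_j − c_j). This function is piecewise linear, and φ(0) = 0. Its slope at α < 1 is the reward of a best response, which is at most L/(1 − α).

Put α_0 = 1/(1 + δ). Integrating the slope gives φ(α_0) ≤ L·ln(1 + 1/δ). If t maximizes welfare, then (6) gives

$$W\ \le\ \varphi(\alpha_0)+(1-\alpha_0)R_t\ \le\ \big(\ln(1+1/\delta)+1\big)L_\delta\ \le\ (\Lambda+2)L_\delta .$$

### 6.2 Upper bound, additive notion

Scale so that R_max = 1, and write Y = L_δ > 0. We walk down from a welfare maximizer through best responses to linear contracts. We stop at the first action whose reward is at most Y.

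Suppose the current action i has R_i > Y. Let α be the least parameter for which (α, i) is δ-IC. Since (1 − α)R_i ≤ Y, we have α > 0. So the regret at α is exactly δ.

Move to a best response i′ to α. Since i is a best response to some larger parameter, R_{i′} < R_i. Moreover,

$$W_i-W_{i'}=(1-\alpha)(R_i-R_{i'})-\delta\ \le\ Y\Big(1-\frac{R_{i'}}{R_i}\Big)-\delta. \tag{9}$$

The final action has welfare at most Y. If the walk has no steps, or if δ ≥ Y, then W ≤ Y and the bound holds.

Otherwise put s = √(δ/Y) ∈ (0,1). For all x > 0,

$$1-x-s^2\le(1-s)\ln(1/x).$$

This follows from ln(x/(1 − s)) ≤ x/(1 − s) − 1 and −ln(1 − s) ≥ s.

The last step loses at most Y in welfare. By (9), each earlier step loses at most Y(1 − s)·ln(R_i/R_{i′}). The rewards in these earlier steps lie in (Y, 1], so the logarithms sum to at most ln(1/Y) = Λ + 2 ln s. Therefore

$$\frac WY\ \le\ 2+(1-s)(\Lambda+2\ln s)\ =\ 2+\Lambda+(2\ln s-s\Lambda)+2s\ln\frac1s .$$

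For all s > 0 we have 2 ln s − sΛ ≤ 2 ln(2/Λ) − 2 and s·ln(1/s) ≤ 1/e. Hence

$$W/Y\ \le\ \Lambda-2\ln\Lambda+2\ln2+2/e\ <\ \Lambda-2\ln\Lambda+3 .$$

### 6.3 Lower bounds

Take a one-item instance with expected rewards 1 = R_1 < ⋯ < R_N. For i ≥ 2, put s_i = 1 − R_{i−1}/R_i. Put d_i = δR_i in the multiplicative case and d_i = δR_N in the additive case. Define the costs through

$$W_1=1,\qquad W_i=W_{i-1}+s_i-d_i .$$

Then c_1 = 0 and c_i − c_{i−1} = s_i(R_i − 1) + d_i > 0, so this is a valid instance.

Let (α, i) be a δ-IC linear pair with i ≥ 2 and payoff Π = (1 − α)R_i. Its allowance is at most d_i, so

$$d_i\ \ge\ U_{i-1}-U_i\ =\ s_i\Pi-s_i+d_i .$$

Thus Π ≤ 1. Action 1 also yields at most 1. So L_δ ≤ 1, and Γ(δ) ≥ W_N. It remains to choose the rewards.

**Multiplicative notion.** Take N = ⌊δ^{−1/2}⌋ and R_i = N²/(N + 1 − i)². The numbers s_i are 2/k − 1/k² for k = 2, …, N. Also Σ_i d_i ≤ δN²π²/6 ≤ π²/6. Hence

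$$W_N\ \ge\ \sum_{k=1}^N\Big(\frac2k-\frac1{k^2}\Big)-\frac{\pi^2}6\ \ge\ 2\ln(N+1)-\frac{\pi^2}3\ \ge\ \Lambda-4 .$$

**Additive notion.** Put s = 1/⌈Λ⌉ ≤ 1/2 and H = s²/δ. Then Λ − 2 ln Λ − 2 ≤ ln H ≤ Λ. If H < 1, the claimed lower bound is negative and there is nothing to prove.

Otherwise take R_i = (1 − s)^{−(i−1)}, and let N be the largest index with R_N ≤ H. Then s_i = s and d_i ≤ s². Maximality of N gives ln H < N·ln(1/(1 − s)) ≤ Ns/(1 − s). Hence

$$W_N\ \ge\ Ns(1-s)\ \ge\ (1-s)^2\ln H\ \ge\ \ln H-2s\Lambda\ \ge\ \Lambda-2\ln\Lambda-4 .$$

This completes the proof of Theorem 3. ∎

## References

- **[CCDH24]** Y. Chen, Z. Chen, X. Deng, Z. Huang. Are bounded contracts learnable and approximately optimal? EC 2024. arXiv:2402.14486.
- **[DRT19]** P. Dütting, T. Roughgarden, I. Talgam-Cohen. Simple versus optimal contracts. EC 2019. arXiv:1808.03713.
- **[DRT21]** P. Dütting, T. Roughgarden, I. Talgam-Cohen. The complexity of contracts. SIAM Journal on Computing 50(1):211–254, 2021. arXiv:2002.12034.
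- **[GJ79]** M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
- **[GSW21]** G. Guruganesh, J. Schneider, J. Wang. Contracts under moral hazard and adverse selection. EC 2021. arXiv:2010.06742.
- **[HBRTV]** A. Herzel, C. Bazgan, S. Ruzika, C. Thielen, D. Vanderpooten. One-exact approximate Pareto sets. arXiv:1908.10561.
- **[IPZ01]** R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? Journal of Computer and System Sciences 63(4):512–530, 2001.
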